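\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}

\title{The topology of near-critical percolation on random maps of fixed genus.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit law of the topology of bond percolation on a uniform map of genus $g$ with $n$ edges, for every $g\geq1$ and in the whole critical window $p=\frac12+\lambda n^{-1/4}$. The non-contractible interfaces cut the surface into black and white pieces, and we give an explicit formula for the limit probability of each arrangement of these pieces. This yields the limit law of the rank of the homology carried by the open edges.

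Our proofs reduce percolated maps to a finite number of schemes, whose edges are chains of annuli, and express the corresponding generating series on a single rational curve. At $p=\frac12$ all the limit probabilities are positive rational numbers. For example, in genus $2$ the open edges carry the whole homology with probability tending to $\frac{1237}{13824}$.
\end{abstract}

\section{Introduction}

Percolation on a closed surface has observables that do not exist in the plane: open cycles can go around the handles, and the interfaces between clusters can cut the surface into pieces of various genera. Langlands, Pouliot and Saint-Aubin \cite{LPS} considered the subgroup of the first homology group generated by the open cycles, and Pinson \cite{Pi} predicted its law at criticality on flat tori. The thresholds at which such cycles appear have since been studied under the name of homological percolation \cite{BS,DKS}. Two natural problems go beyond these works. One is to find the law of the topology of the interfaces in genus $g\geq2$; for conformal loop ensembles, it is among the future directions listed in \cite{CB}. The other is to follow this law through the critical window. On the triangular lattice the near-critical scaling limit exists \cite{GPS}, but its construction does not provide a formula.

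On random planar maps, percolation is exactly solvable. This was discovered by Kazakov \cite{Ka}, and thresholds and exponents were then obtained by Angel \cite{An}, M\'enard and Nolin \cite{MN}, and Bernardi, Curien and Miermont \cite{BCM}, among others. In higher genus, loop models on maps satisfy the topological recursion \cite{BEO}. The work closest to ours is that of Borot and Garcia-Failde \cite{BG}. They express the generating series of $O(n)$ configurations with a given nesting graph, in any topology, and compute its exponents on the critical line. This gives the order of magnitude of the probability of each nesting graph, up to a constant factor.

The purpose of this article is to solve both problems for bond percolation on uniform maps: we obtain the limit probabilities themselves, in every genus and at every point of the window. As far as we know, no such law was available for $g\geq2$, or away from the critical point in any positive genus.

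The proofs use the gasket decomposition of Borot, Bouttier and Guitter \cite{BBG}, in the form given to it in \cite{BG}. As is usual in fixed genus \cite{CMS,Ch}, we reduce the objects to finitely many schemes with chains along their edges, and look for the dominant terms. The vertices of a scheme are ordinary maps, counted by the formula of Eynard \cite{Ey14} and of Dunin-Barkowski, Orantin, Shadrin and Spitz \cite{DOSS}. We show that, for every $p$, the chains can be summed on a rational curve with four branch points. In the critical window two of these points collide, and the expansion around them converges term by term. Diagrammatic expansions of the same shape appear in the physics literature in the work of Kostov \cite{Ko}.

\section{Definitions and main results}

All surfaces are orientable. A \emph{map} of genus $g$ is a connected graph embedded in the closed surface of genus $g$ so that all faces are discs, considered up to orientation-preserving homeomorphism. Loops and multiple edges are allowed. By \cite{BC}, the number of rooted maps of genus $g$ with $n$ edges satisfies
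\begin{equation}\label{eq:tg}
m_g(n)\sim t_g\,n^{5(g-1)/2}\,12^n,\qquad t_g>0,\quad t_1=\tfrac1{24},\quad t_2=\tfrac{7}{4320\sqrt\pi}.
\end{equation}
We fix $g\geq1$, choose one of these maps uniformly at random, and open each of its edges independently with probability $p$. We write $q=1-p$, and $\mathbb P_{n,p}$ for the joint law of the map and of the open edges.

The \emph{black region} is a thin neighbourhood of the vertices and open edges. Its complement, the \emph{white region}, is a neighbourhood of the dual vertices and of the duals of the closed edges. The components of these regions are the \emph{clusters}, and the curves that separate them are the \emph{interfaces}. An interface is \emph{essential} if it does not bound a disc. Cutting along the essential interfaces produces \emph{pieces}. Each piece consists of one cluster with discs glued to some of its boundaries, and we give it the colour of that cluster.

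\begin{definition}
A \emph{scheme} of genus $g\geq2$ is a connected multigraph in which each vertex $v$ has a colour in $\{\bullet,\circ\}$ and a genus $h(v)\geq0$, such that
\[
2h(v)-2+\deg v>0\ \text{ for all }v,\qquad \sum_v h(v)+\#\text{edges}-\#\text{vertices}+1=g.
\]
The scheme of a percolated map has one vertex for each piece that is not an annulus, and one edge for each isotopy class of essential interfaces.
\end{definition}

There are finitely many schemes of genus $g$. Their automorphisms act on vertices and half-edges, and preserve colours and genera. The two schemes without edges are denoted $\s_\bullet$ and $\s_\circ$, and we also use them when $g=1$. The scheme is $\s_\bullet$ exactly when some open cluster \emph{fills} the surface, that is, when its complement is a union of discs.

The \emph{rank} $r\in\{0,\dots,2g\}$ is the dimension of the subspace of the rational homology of the surface spanned by the open cycles. We will see in Lemma~\ref{lem:rank} that
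\begin{equation}\label{eq:rank}
r=g+\sum_{v\text{ black}}h(v)-\sum_{v\text{ white}}h(v).
\end{equation}

We now define the weight of a scheme. Let $U(z)=\sum U_kz^k$ and $V(z)=\sum V_kz^k$ be the formal series with coefficients
\[
U_k=\prod_{i=1}^k\frac{(6i-5)(6i-1)}{72\,i},\qquad V_k=\prod_{i=1}^k\frac{(6i-7)(6i+1)}{72\,i},
\]
and put
\begin{align}
\sum_{j,k\geq0}e^{=}_{jk}z^jw^k&=\frac{2-U(z)V(w)-V(z)U(w)}{2(z+w)},\label{eq:eeq}\\
\sum_{j,k\geq0}e^{\neq}_{jk}z^jw^k&=\frac{U(z)V(w)-V(z)U(w)}{2(z-w)}.\label{eq:eneq}
\end{align}
Let $\langle d_1,\dots,d_m\rangle_h=\int_{\overline{\mathcal M}_{h,m}}\psi_1^{d_1}\cdots\psi_m^{d_m}$ be the Witten--Kontsevich numbers. They are rational, positive if $\sum d_i=3h-3+m$, and zero otherwise. For a series $Y=\sum Y_kz^k$ with $Y_0\neq0$ and for $\mathbf d=(d_1,\dots,d_m)$, set
\begin{equation}\label{eq:K}
K_h(Y;\mathbf d)=\sum_{j\geq0}\frac{(-1)^j}{j!}\,Y_0^{2-2h-m-j}\sum_{k_1,\dots,k_j\geq1}\langle\mathbf d,k_1+1,\dots,k_j+1\rangle_h\,Y_{k_1}\cdots Y_{k_j}.
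\end{equation}
Only the terms with $\sum k_i=3h-3+m-\sum d_i$ are non-zero. Finally, let
\begin{equation}\label{eq:Phi}
\Phi_\s(\theta)=\frac1{|\Aut\s|}\sum_{\mathbf d}\ \prod_{v\text{ black}}K_{h(v)}(V-\theta U;\mathbf d_v)\prod_{v\text{ white}}K_{h(v)}(V+\theta U;\mathbf d_v)\prod_{\text{edges}}e_{dd'}.
\end{equation}
Here $\mathbf d$ assigns a nonnegative \emph{height} to each half-edge, and $\mathbf d_v$ lists the heights at $v$. An edge with heights $d,d'$ has weight $e^=_{dd'}$ if its ends have the same colour, and $e^{\neq}_{dd'}$ otherwise. The sum is finite, and $\Phi_\s$ is a rational function with no finite pole other than $\pm1$.

Let $\mathcal H$ be the contour formed by the arc $\{|\omega|=1,\ |\arg\omega|\leq\frac{3\pi}5\}$ and the two rays $\{|\omega|\geq1,\ \arg\omega=\pm\frac{3\pi}5\}$, oriented upwards. Square roots are principal, and
\[
D_\lambda(\omega)=\sqrt{\tfrac49\lambda^2+\tfrac12\sqrt\omega}.
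\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $g\geq2$, and suppose that $n^{1/4}(p_n-\frac12)\to\lambda\in\mathbb R$. For every scheme $\s$ of genus $g$, the probability under $\mathbb P_{n,p_n}$ that the scheme equals $\s$ tends to
\[
\pi_\s(\lambda)=\frac2{t_g}\Big(\frac{27}{1024}\Big)^{g-1}\frac1{2\pi i}\int_{\mathcal H}e^\omega\,D_\lambda(\omega)^{10-10g}\;\Phi_\s\Big(\frac{2\lambda}{3D_\lambda(\omega)}\Big)\,d\omega.
\]
In particular $\pi_\s(0)=\Phi_\s(0)/\sum_{\s'}\Phi_{\s'}(0)$, and this is a positive rational number for every $\s$.
\end{theorem}

Up to a rescaling of $z$, the series $U$ and $V$ are those that govern Witten's $3$-spin class \cite{PPZ}, and \eqref{eq:Phi} has the form of a term of Givental's graph sum. Thus, at $\lambda=0$, each term of this sum is proportional to a probability. On the torus, the answer involves only the complementary error function.

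\begin{theorem}\label{thm:torus}
Let $g=1$, suppose that $n^{1/4}(p_n-\frac12)\to\lambda\in\mathbb R$, and put $\mu=\frac89\lambda^2$. Then
\begin{align*}
\mathbb P_{n,p_n}(r=1)&\longrightarrow\tfrac12\,e^{\mu^2}\erfc(\mu),\\
\mathbb P_{n,p_n}(r=2)-\mathbb P_{n,p_n}(r=0)&\longrightarrow\sgn(\lambda)\sqrt{\frac\mu\pi}\int_0^\infty e^{-\mu s}\erfc(s/2)\,\frac{ds}{\sqrt s},
\end{align*}
where the last expression is $0$ if $\lambda=0$.
\end{theorem}

These formulas describe the whole transition.

\begin{corollary}\label{cor:window}
For every $g\geq1$, the limit probability $\pi_{\s_\bullet}(\lambda)$ that an open cluster fills the surface is an increasing analytic bijection from $\mathbb R$ to $(0,1)$. The probability of this event under $\mathbb P_{n,p_n}$ tends to $1$ if and only if $n^{1/4}(p_n-\frac12)\to+\infty$, and to $0$ if and only if $n^{1/4}(p_n-\frac12)\to-\infty$.
\end{corollary}

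\section{The building blocks: clusters, discs and chains.}

\subsection{The rank.}

\begin{lemma}\label{lem:rank}
If $g_\bullet$ and $g_\circ$ are the total genera of the black and of the white clusters, then $r=g+g_\bullet-g_\circ$.
\end{lemma}
\begin{proof}
Let $A$ and $A'$ be the images of the first homology groups of the two regions in that of the surface. By Poincar\'e--Lefschetz duality, $A'$ is the orthogonal of $A$ for the intersection form. This form has rank $2g_\bullet$ on $A$ and $2g_\circ$ on $A'$, and in both cases its kernel is $A\cap A'$. Hence $r-2g_\bullet=(2g-r)-2g_\circ$.
\end{proof}

The clusters that are not represented in the scheme are planar, so \eqref{eq:rank} follows.

\subsection{Gluing clusters.}

We write $p_\bullet=p$ and $p_\circ=q$, and $\bar c$ for the colour opposite to $c$. We give weight $pt$ to open edges and $qt$ to closed edges. Let $F_\s(t)$ be the generating series of unrooted percolated maps of scheme $\s$, each counted with the inverse of its number of automorphisms. Then
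\begin{equation}\label{eq:rooting}
m_g(n)\,\mathbb P_{n,p}(\text{the scheme is }\s)=2n\,[t^n]F_\s(t).
\end{equation}

A cluster is a ribbon graph, hence a map (possibly a single vertex), whose faces are the adjacent interfaces. Each interface matches a face of a black cluster, of degree $k$, with a face of a white cluster, of degree $l$. It runs along their $k+l\geq1$ edge-sides in some cyclic order. The percolated map is equivalent to the data of the clusters, the matching, and these cyclic shuffles \cite{BBG}. The number of shuffles is $kl\,c_{kl}$ if $k,l\geq1$, and it is $1=k\,c_{k0}$ if $l=0$ (symmetrically if $k=0$), where
\[
c_{kl}=\frac1{k+l}\binom{k+l}k,\qquad\sum_{k+l\geq1}c_{kl}X^kY^l=-\log(1-X-Y).
\]
If the two faces are rooted, an interface therefore has weight $c_{kl}$. For $f=\sum f_kX^{-k-1}$ and $\tilde f=\sum\tilde f_lY^{-l-1}$, we define accordingly
\begin{equation}\label{eq:star}
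f*\tilde f=\sum_{k+l\geq1}c_{kl}f_k\tilde f_l=-\frac1{(2\pi i)^2}\oint\!\!\oint\log(1-X-Y)\,f(X)\tilde f(Y)\,dX\,dY.
\end{equation}
The integral form, over two circles of radius $\frac14$, applies to functions holomorphic on and outside these circles. For functions of several variables, $*$ pairs the last variable of the left factor with the first variable of the right one.

Consider a cluster of colour $c$ and genus $h$, with $m$ labelled rooted faces, and with a percolated disc glued in each of its other faces. We let $W^c_{h,m}(X_1,\dots,X_m)$ be the generating series of these objects, where the $i$-th marked face has weight $X_i^{-k-1}$ if its degree is $k$. For $m=0$ we divide by the number of automorphisms. We write $W^c=W^c_{0,1}=\sum_kw^c_kX^{-k-1}$, with $w^c_0=1$, and $W_2^c=W^c_{0,2}$.

The discs that can be glued in a face of degree $k$ have total weight $\varphi^c_k=k\sum_lc_{kl}w^{\bar c}_l$, so that
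\[
\sum_{k\geq1}\varphi_k^cX^{k-1}=W^{\bar c}(1-X).
\]
Hence $W^c_{h,m}$ counts \emph{ordinary maps}, with weight $p_ct$ per edge and $\varphi^c_k$ per unmarked face of degree $k$. Tutte's root-edge deletion gives
\begin{equation}\label{eq:tutte}
w^c_{k+1}=p_ct\,\Big(\sum_{i+j=k-1}w^c_iw^c_j+\sum_{j\geq1}\varphi^c_j\,w^c_{k+j-1}\Big),\qquad k\geq0.
\end{equation}
By induction on the order in $t$, this system has a unique solution in power series such that $w_0^c=1$ and $w^c_k=O(t^{k/2})$.

\subsection{Reconstructing a map from its scheme.}

A \emph{chain} is a possibly empty sequence of annular pieces of alternating colours. Inserting a chain between two marked faces amounts to pairing their variables by one of
\[
*\,,\qquad *\,W_2\,*\,,\qquad *\,W_2*W_2\,*\,,\qquad\dots
\]
where the colours alternate from one end to the other.

\begin{lemma}\label{lem:decomp}
For $g\geq2$, the series $|\Aut\s|\,F_\s$ is obtained from the product $\prod_vW^{c(v)}_{h(v),\deg v}$, which has one variable per half-edge, by pairing the two variables of each edge through a chain, and summing over all chains. For $g\geq1$ we have $F_{\s_c}=W^c_{g,0}$.
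\end{lemma}
\begin{proof}
Cut along the essential interfaces, and group consecutive annuli into chains. Conversely, in any such gluing no piece is a disc. The interfaces between pieces are therefore essential, while all the others lie in discs. The factor $|\Aut\s|$ counts the identifications of the scheme of the map with $\s$.
\end{proof}

This is the two-coloured version of the decomposition by nesting graphs of \cite{BG}.

\section{Generating series of discs and chains.}

\subsection{A rational curve.}

Let $\sigma=\sqrt{1-12t}$ and $\tau=(1-\sigma)/6$, so that $t=\tau(1-3\tau)$. We consider the functions
\begin{equation}\label{eq:curve}
x(\zeta)=\frac12-\frac{1-2\tau}2\,\zeta+\frac{2p\tau}{1-\zeta}-\frac{2q\tau}{1+\zeta},\qquad y(\zeta)=\frac4{(1-3\tau)(1-\zeta^2)},
\end{equation}
and the form $B=d\zeta\,d\zeta'/(\zeta-\zeta')^2$. We put $x_\bullet=x$ and $x_\circ=1-x$. The substitution $(\zeta,p)\mapsto(-\zeta,q)$ exchanges $x_\bullet$ and $x_\circ$ and preserves $y$.

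The function $x$ has degree $3$. Its critical points are the solutions of
\begin{equation}\label{eq:crit}
\phi(\zeta):=\frac{4p}{(1-\zeta)^2}+\frac{4q}{(1+\zeta)^2}=\kappa,\qquad\text{where }\ \kappa=\frac{1-2\tau}\tau=\frac{4+2\sigma}{1-\sigma}.
\end{equation}
For $0<t<\frac1{12}$ we have $\kappa>4=\phi(0)$. There is then one critical point in each of the intervals $(-\infty,-1)$, $(-1,0)$, $(0,1)$ and $(1,\infty)$. We call the two positive ones black, and the two negative ones white.

In the rest of this section, $t>0$ is small. The critical points are then $\pm1+O(\sqrt t)$. The values of $x_c$ at the two points of colour $c$ are $\pm2\sqrt{p_ct}+O(t)$, and we let $I^c$ be the segment between these values. The function $x_c$ has an inverse branch $\zeta^c$ on the complement of $I^c$, with $\zeta^\bullet(\infty)=1$ and $\zeta^\circ(\infty)=-1$. The three preimages of $X$ under $x$ are $\zeta^\bullet(X)$, $\zeta^\circ(1-X)$, and a third one, which is infinite at $X=\infty$. The third is exchanged with the first across $I^\bullet$, and with the second across $1-I^\circ$. We write $f_\pm$ for the two boundary values of a function $f$ on a cut.

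\subsection{Discs.}

\begin{lemma}\label{lem:disc}
We have $W^c(X)=\dfrac X{p_ct}-y(\zeta^c(X))$.
\end{lemma}
\begin{proof}
Call $\widetilde W^c$ the right-hand side. With $\zeta=\zeta^\bullet(X)$, Equation~\eqref{eq:curve} gives
\[
\widetilde W^\bullet(X)=\frac{1-\zeta}{2pt}\Big(1-2\tau\,\frac{2+\zeta}{1+\zeta}\Big).
\]
Since $1-\zeta\sim2p\tau/X$, we get $\widetilde W^\bullet\sim1/X$ at infinity. By the implicit function theorem, $(1-\zeta)/t$ is holomorphic in $t$ near $0$ for $|X|\geq\frac14$. The coefficients of $\widetilde W^\bullet$ are therefore power series in $t$. Integrating on a circle of radius $O(\sqrt t)$ around $I^\bullet$ shows that the coefficient of $X^{-k-1}$ is $O(t^{k/2})$. The same holds for $\widetilde W^\circ$ by symmetry.

The sum of $y$ over the three preimages of $X$ is an entire function of $X$. By its behaviour at infinity, it equals $\frac X{pt}+\frac{1-X}{qt}$. Hence, on $I^c$,
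\[
\widetilde W^c_++\widetilde W^c_-=Q^c,\qquad\text{where }\ Q^c(X)=\frac X{p_ct}-\widetilde W^{\bar c}(1-X).
\]
The function $\widetilde W^c(Q^c-\widetilde W^c)$ is thus bounded near $I^c$ and has no jump, so it is holomorphic in the disc $|X|\leq\frac14$. Its coefficients of negative index vanish, which is Equation~\eqref{eq:tutte}. We conclude by uniqueness.
\end{proof}

\subsection{Chains.}

Write $I^c=[\alpha,\beta]$, and introduce the Zhukovsky coordinate $\nu$ by $X=\frac{\alpha+\beta}2+\frac{\beta-\alpha}4(\nu+\nu^{-1})$, with $|\nu|>1$ outside the cut. The classical formula for cylinders of ordinary maps \cite[Chapter 3]{Ey16} reads
\begin{equation}\label{eq:B0}
\Big(W_2^c(X,X')+\frac1{(X-X')^2}\Big)dX\,dX'=B_0^c:=\frac{d\nu\,d\nu'}{(\nu-\nu')^2}.
\end{equation}
It implies that $(W^c_2)_++(W_2^c)_-=-(X-X')^{-2}$ for $X\in I^c$.

Let $C^{cc'}=\sum W_2^c*\cdots*W_2^{c'}$, where the sum is over all products of at least two factors with alternating colours. On the circles of radius $\frac14$ we have $W_2^c=O(t)$, so this sum converges.

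\begin{lemma}\label{lem:chain}
We have
\begin{align*}
C^{cc}(X,X')\,dX\,dX'&=B(\zeta^c(X),\zeta^c(X'))-B_0^c,\\
C^{c\bar c}(X,X')\,dX\,dX'&=-B(\zeta^c(X),\zeta^{\bar c}(X')).
\end{align*}
\end{lemma}
\begin{proof}
By symmetry we may take the second variable to be black. Fix $X'$ with $|X'|=\frac14$. The functions $f^\bullet=(W_2^\bullet+C^{\bullet\bullet})(\cdot,X')$ and $f^\circ=C^{\circ\bullet}(\cdot,X')$ satisfy
\begin{equation}\label{eq:system}
f^\bullet=W_2^\bullet(\cdot,X')+W_2^\bullet*f^\circ,\qquad f^\circ=W_2^\circ*f^\bullet.
\end{equation}
For small $t$ this system is a contraction for the supremum norm on $|X|\geq\frac14$. It is thus enough to check that the functions $\tilde f^\bullet,\tilde f^\circ$ predicted by the lemma solve it.

The sum of $B(\zeta,\zeta^\bullet(X'))$ over the three preimages $\zeta$ of $X$ is $dX\,dX'/(X-X')^2$. This gives
\begin{align*}
\tilde f^\bullet_++\tilde f^\bullet_-&=-(X-X')^{-2}-\tilde f^\circ(1-X)&&\text{on }I^\bullet,\\
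\tilde f^\circ_++\tilde f^\circ_-&=-\tilde f^\bullet(1-X)&&\text{on }I^\circ.
\end{align*}
On the other hand, by \eqref{eq:star}, $W_2^c*f=\frac1{2\pi i}\oint W_2^c(\cdot,X'')H(X'')\,dX''$, where $H$ is holomorphic in the disc and $H'(X)=f(1-X)$. By Cauchy's formula, the two boundary values of $W_2^c*f$ on $I^c$ add up to $-f(1-X)$.

Substitute $\tilde f^\bullet,\tilde f^\circ$ in either equation of \eqref{eq:system}, and let $R$ be the difference of the two sides. Then $R_++R_-=0$ on the cut $[\alpha,\beta]$. Moreover $R$ is holomorphic outside the cut, is $O(X^{-2})$ at infinity, and has at most inverse square-root singularities at the endpoints. So $R\sqrt{(X-\alpha)(X-\beta)}$ is entire and vanishes at infinity, and $R=0$.
\end{proof}

\section{Generating series of percolated maps.}

\subsection{Ordinary maps.}

For a form $f(\xi)\,d\xi$ holomorphic near $\xi=0$, we set
\[
\G(f\,d\xi)=\sum_{j\geq0}(2j-1)!!\;[\xi^{2j}]f\cdot z^j.
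\]
This is the formal mean of $f$ under a centred Gaussian law of variance $z$. For a form in two variables we apply $\G$ in each of them, and obtain a series in $z$ and $w$. At an endpoint $a$ of the cut $I^c$, we use a local coordinate $\xi$ such that $X=X(a)+\xi^2/2$. The choice of its sign will not affect the formulas.

The following statement gathers known results. Ordinary maps satisfy the topological recursion \cite[Chapter 3]{Ey16}, \cite[Section 5]{BEO}. Its solution is expanded over stable graphs in \cite{Ey14} and \cite[Section 3]{DOSS}, the case $m=0$ being included in \cite{Ey14}. The formula in genus one is that of \cite{ACKM}. These are identities of formal series in the face weights, so they apply to our weights $\varphi^c_k$.

\begin{proposition}[\cite{ACKM,DOSS,Ey14,Ey16}]\label{prop:known}
Put $Y_a=-\G(dW^c)$ at each endpoint $a$ of $I^c$, and let $2h-2+m>0$. Then $W^c_{h,m}$ is a sum over the connected stable graphs $G$ of genus $h$ with $m$ labelled legs, in which each vertex carries an endpoint, and over the heights of their half-edges and legs. Each term is the product of $1/|\Aut G|$ and of:
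\begin{itemize}
\item $K_{h(v)}(Y_a;\mathbf d_v)$, for each vertex $v$ carrying the endpoint $a$;
\item $[z^dw^{d'}]\,\G\big(B_0^c-\mathbf 1_{a=a'}\,d\xi\,d\xi'/(\xi-\xi')^2\big)$, for each edge with heights $d,d'$ and endpoints $a,a'$;
\item $[z^d]\,\G\big(W_2^c(X_i,X)\,dX\big)$, taken in $X$ at $a$, for the $i$-th leg, if it has height $d$ and endpoint $a$.
\end{itemize}
For $m=0$ this holds up to an additive constant. Moreover, up to an additive constant,
\begin{equation}\label{eq:F1}
W^c_{1,0}=-\tfrac1{24}\log\big(Y_\alpha(0)\,Y_\beta(0)\,(\beta-\alpha)^3\big).
\end{equation}
\end{proposition}

The legs are usually written with $B_0^c$. This makes no difference, because $\G$ annihilates $dX/(X_i-X)^2$. We identify the endpoints of $I^c$ with the critical points of colour $c$, so that $x_c=x_c(a)+\xi^2/2$. By Lemma~\ref{lem:disc}, we have $Y_a=\G(dy)$ for both colours.

\subsection{An exact formula.}

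\begin{definition}
A \emph{refined scheme} is a scheme in which each vertex carries a critical point of its own colour, and each edge is declared \emph{inner} or \emph{outer}. The two ends of an inner edge must have the same colour. Contracting the inner edges, with the genus of a vertex increased by one for each contracted loop, gives the \emph{underlying scheme}.
\end{definition}

\begin{proposition}\label{prop:exact}
Let $g\geq2$. Up to an additive constant, $F_\s$ is the sum, over the refined schemes $G$ with underlying scheme $\s$ and over their heights, of $1/|\Aut G|$ times the product of vertex and edge weights. Vertices and inner edges are weighted as in Proposition~\ref{prop:known}. An outer edge has weight
\[
[z^dw^{d'}]\,\G(B-B_0^c)\qquad\text{or}\qquad-[z^dw^{d'}]\,\G(B),
\]
according to whether its ends have the same colour $c$ or different colours.
\end{proposition}
\begin{proof}
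Insert Proposition~\ref{prop:known} at each vertex in Lemma~\ref{lem:decomp}. Each edge of $\s$ joins two legs, and each leg is a copy of $W_2$ to which $\G$ is applied. Pairing these two copies through all possible chains gives $\G(C^{cc'}dX\,dX')$, which Lemma~\ref{lem:chain} evaluates. Choosing a stable graph at each vertex of $\s$ is the same as choosing a refined scheme, and the symmetry factors combine into $1/|\Aut G|$.
\end{proof}

In particular, $F_\s$ is an algebraic series for $g\geq2$.

\subsection{Analytic continuation.}

Let $\Delta=\{(1-\sigma^2)/12:\ 0<|\sigma|<2,\ |\arg\sigma|<\pi/3\}$. This simply connected domain contains the closed disc $|t|\leq\frac1{12}$, except for the point $\frac1{12}$.

\begin{lemma}\label{lem:delta}
For every $p\in(0,1)$, the series $F_\s$ for $g\geq2$, and $F_{\s_\bullet},F_{\s_\circ}$ for $g=1$, are holomorphic in $\Delta$. They are bounded on compact subsets of $\Delta$, uniformly for $p\in[\frac14,\frac34]$.
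\end{lemma}
\begin{proof}
By scaling, the coefficients coming from $B_0^c$ are constants times negative powers of the difference of the two critical values of colour $c$. The expressions in Proposition~\ref{prop:exact} and in \eqref{eq:F1} can therefore be continued along a path in $\Delta\setminus\{0\}$, continuously in $p$, as long as three conditions hold. The four critical points must be distinct, $dy$ must not vanish at them, and their critical values must be distinct.

The inequality $|\kappa|>4$ is equivalent to $4\,\mathrm{Re}\,\sigma>|\sigma|^2$, so it holds in $\Delta\setminus\{0\}$. The finite critical points of $\phi$ satisfy $(1-\zeta)/(1+\zeta)=\varrho$ with $\varrho^3=p/q$. At these points
\[
|\phi|=q\,|1+\varrho|^3\leq(p^{1/3}+q^{1/3})^3\leq4.
\]
So Equation~\eqref{eq:crit} has four simple finite roots. The form $dy$ vanishes only at $\zeta=0$ and $\zeta=\infty$, where $\phi$ equals $4$ and $0$. Finally, two distinct critical points cannot have the same value, since $x$ has degree $3$.

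Each of our series converges near $t=0$. It thus has no monodromy around this point, and it extends to $\Delta$.
\end{proof}

\subsection{The limit curve.}

Let $S(\xi)=2\cos\big(\frac\pi3-\frac23\arcsin\frac\xi2\big)$. This function satisfies $S(0)=1$ and $\frac12(S^3-3S)=-1+\xi^2/2$. With $T=S(\eta)$, we put
\[
\Omega^==\frac{dS\,dT}{(S-T)^2}-\frac{d\xi\,d\eta}{(\xi-\eta)^2},\qquad\Omega^{\neq}=\frac{dS\,dT}{(S+T)^2}.
\]

\begin{lemma}\label{lem:airy}
We have $\G(dS)=U/\sqrt3$ and $\G(S\,dS)=V/\sqrt3$. The series $\G(\Omega^=)$ and $\G(\Omega^{\neq})$ are those of Equations~\eqref{eq:eeq} and~\eqref{eq:eneq}, and all their coefficients are positive.
\end{lemma}
\begin{proof}
The odd parts of $S$ and $S^2$ are $\sqrt3\sin(b\arcsin\frac\xi2)$, with $b=\frac23$ and $b=\frac43$ respectively. The first claim follows from the expansion
\[
\sin(b\arcsin s)=b\sum_{k\geq0}\frac{s^{2k+1}}{(2k+1)!}\prod_{i=1}^k\big((2i-1)^2-b^2\big).
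\]

Next we use the integration by parts $z\,\G(df)=\G(\xi f\,d\xi)$, and the relation $\xi\,d\xi=\frac32(S^2-1)\,dS$. Applied in each variable, they give
\begin{align*}
(z+w)\,\G(\Omega^=)&=1-\tfrac32\,\G\big((S+T)\,dS\,dT\big),\\
(z-w)\,\G(\Omega^{\neq})&=-\tfrac32\,\G\big((S-T)\,dS\,dT\big).
\end{align*}
For the first line, we integrate the form $\Omega^=$ by parts using its primitives $\frac{d\eta}{\xi-\eta}-\frac{dT}{S-T}$ in $\xi$ and $\frac{dS}{S-T}-\frac{d\xi}{\xi-\eta}$ in $\eta$, both of which are holomorphic. This proves \eqref{eq:eeq} and \eqref{eq:eneq}.

For positivity, put $\xi=2\sin\frac u2$ and $\eta=2\sin\frac{u'}2$. Then
\begin{align*}
\frac{\Omega^=}{du\,du'}&=\frac{\csc^2\frac{u-u'}6-\csc^2(\frac\pi3-\frac{u+u'}6)}{36}-\frac{\csc^2\frac{u-u'}4-\sec^2\frac{u+u'}4}{16},\\
\frac{\Omega^{\neq}}{du\,du'}&=\frac{\sec^2(\frac\pi3-\frac{u+u'}6)-\sec^2\frac{u-u'}6}{36}.
\end{align*}
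Expand these in partial fractions. The part that is even in both variables is $\frac12(f(u+u')+f(u-u'))$, where respectively
\[
f(u)=\sum_{k\neq0}\frac{\cos\frac{2\pi k}3-(-1)^k}{(u-2\pi k)^2}\qquad\text{and}\qquad f(u)=-\sum_{k\text{ odd}}\frac{\cos\frac{2\pi k}3}{(u-\pi k)^2}.
\]
For even $s\geq2$, the coefficient of $u^{s-2}$ in $f$ is $(s-1)\pi^{-s}\sum_{k\geq1}k^{-s}$, multiplied respectively by
\[
2^{-s}(1+3^{1-s}-2^{2-s})\qquad\text{and}\qquad(1-2^{-s})(1-3^{1-s}).
\]
Both factors are positive. Since $u$ is an odd series in $\xi$ with positive coefficients in odd degrees, the lemma follows.
\end{proof}

\subsection{The dominant refined schemes.}

We set
\[
\delta=2p-1,\qquad D=\sqrt{\delta^2/9+\sigma/2},\qquad\theta=\frac\delta{3D}.
\]
We fix a constant $L$, and let $\sigma\to0$ in the region
\begin{equation}\label{eq:region}
|\arg\sigma|<\pi/3,\qquad\delta^2\leq L|\sigma|.
\end{equation}
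There, $|D|^2$ is of order $|\sigma|$ and $|\theta|\leq1$. Also, $1-\theta^2=\sigma/(2D^2)$ is bounded away from $0$.

\begin{proposition}\label{prop:sing}
Uniformly in the region \eqref{eq:region}, we have, for $g\geq2$,
\[
F_\s=\Big(\frac{27}{1024}\Big)^{g-1}D^{10-10g}\,\big(\Phi_\s(\theta)+O(\sigma)\big),
\]
and, for $g=1$,
\[
F_{\s_\bullet}=\mathrm{const}-\tfrac1{24}\log\big(D^{1/2}(1-\theta)\big)+O(|\sigma|^{1/2}).
\]
\end{proposition}
\begin{proof}
We can rewrite \eqref{eq:curve} as
\[
x=\frac12+2\tau\delta-\frac\sigma2\,\zeta+\frac{1-\sigma}3\cdot\frac{\zeta^2(\zeta+\delta)}{1-\zeta^2},\qquad y=\frac8{(1+\sigma)(1-\zeta^2)}.
\]
Put $\zeta=-\delta/3+Ds$ and $\rho^2=\frac23D^3$. Up to terms that do not depend on $s$, and uniformly for bounded $s$,
\begin{equation}\label{eq:zoom}
x=\rho^2\Big(\frac{s^3-3s}2+O(\sigma)\Big),\qquad y=\frac{16D^2}{\sqrt3}\Big(\frac{\sqrt3}2(s-\theta)^2+O(\sigma)\Big).
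\end{equation}
So two critical points, which we call \emph{near}, lie at $s=\pm1+O(\sigma)$. The one at $s\approx1$ is black and the other is white, as one sees for real $\sigma$. The two other critical points, which we call \emph{far}, tend to $\pm\sqrt3$. The lengths of the two cuts have non-zero limits.

At a near point, write $\xi=\rho\hat\xi$. By \eqref{eq:zoom}, $s=\pm S(\hat\xi)+O(\sigma)$ on a fixed disc in $\hat\xi$, with the upper sign for the black point. Lemma~\ref{lem:airy} then gives
\begin{equation}\label{eq:Ya}
[z^k]Y_a=\frac{16D^2}{\sqrt3}\,\rho^{-2k-1}\big(V_k\mp\theta U_k+O(\sigma)\big).
\end{equation}
The coefficients coming from $B_0^c$ are bounded, and $B=ds\,ds'/(s-s')^2$. Hence an outer edge between two near points has weight
\[
\rho^{-2d-1}\rho^{-2d'-1}\big(e_{dd'}+O(\sigma)\big),
\]
with $e=e^=$ or $e=e^{\neq}$ as in \eqref{eq:Phi}. An outer edge between a near point, with height $d$, and a far point has weight $O(\rho^{-2d-1})$. All the other edges, and the far vertices, have bounded weights.

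Transfer a factor $\rho^{-2d-1}$ from each half-edge at a near vertex to that vertex. All edge weights are then bounded. By \eqref{eq:K} and \eqref{eq:Ya}, a near vertex of genus $h$ and degree $m$, with $\chi=2-2h-m$, now has weight
\[
\Big(\frac{16D^2\rho^2}{\sqrt3}\Big)^{\chi}\big(K_h(V\mp\theta U;\mathbf d)+O(\sigma)\big),\qquad\text{where }\ \frac{16D^2\rho^2}{\sqrt3}=\frac{32}{3\sqrt3}\,D^5.
\]
The numbers $\chi$ of all the vertices are negative and add up to $2-2g$. A refined scheme with a far vertex therefore contributes $O(D^{15-10g})$. One with only near vertices and at least one inner edge contributes $O(\rho^2D^{10-10g})$. Both bounds are $O(\sigma D^{10-10g})$. Exactly one refined scheme remains, namely $\s$ itself, with near vertices and outer edges. It gives the announced term.

For $g=1$ we use \eqref{eq:F1}. By \eqref{eq:Ya}, the factor $Y_a(0)$ at the near black point is a constant times $D^{1/2}(1-\theta)(1+O(\sigma))$. The other two factors are within $O(|\sigma|^{1/2})$ of their non-zero limits.
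\end{proof}

\section{Final asymptotics.}

\subsection{Proof of Theorem~\ref{thm:main}.}

Write $p_n=\frac12+\lambda_nn^{-1/4}$, with $\lambda_n\to\lambda$. Since $p_n$ depends on $n$, we apply the contour method of \cite{FO} directly. Fix $R$ slightly larger than $\frac1{12}$. In Cauchy's formula for $[t^n]F_\s$, we integrate along the points $t=\frac1{12}(1-\omega/n)$ with $\omega\in\mathcal H$ and $|t|\leq R$, and we close the contour by the long arc of the circle $|t|=R$. This contour lies in $\Delta$, and by Lemma~\ref{lem:delta} the arc contributes $O(R^{-n})$.

On the rest of the contour, $\sigma=\sqrt{\omega/n}$ is small and $\delta^2\leq4\lambda_n^2|\sigma|$, so Proposition~\ref{prop:sing} applies. There we have
\[
D=n^{-1/4}D_{\lambda_n}(\omega),\qquad\theta=\frac{2\lambda_n}{3D_{\lambda_n}(\omega)}.
\]
Moreover, $(1-\omega/n)^{-n-1}$ converges to $e^\omega$, and it is $O(e^{-c|\omega|})$ for some $c>0$. By dominated convergence,
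\[
\frac{2n\,[t^n]F_\s}{n^{5(g-1)/2}\,12^n}\longrightarrow2\Big(\frac{27}{1024}\Big)^{g-1}\frac1{2\pi i}\int_{\mathcal H}e^\omega D_\lambda^{10-10g}\,\Phi_\s\Big(\frac{2\lambda}{3D_\lambda}\Big)d\omega.
\]
Together with \eqref{eq:tg} and \eqref{eq:rooting}, this proves the formula for $\pi_\s(\lambda)$.

For $\lambda=0$, Hankel's formula gives
\begin{equation}\label{eq:zero}
\pi_\s(0)=\frac{2\,(27/32)^{g-1}}{t_g\,\Gamma\big(\frac{5(g-1)}2\big)}\;\Phi_\s(0).
\end{equation}
There are finitely many schemes, so these limits add up to $1$. Hence $\pi_\s(0)=\Phi_\s(0)/\sum_{\s'}\Phi_{\s'}(0)$, which is rational. Since $V_0=1$ and $V_k<0$ for $k\geq1$, all the terms of $K_h(V;\mathbf d)$ are nonnegative, and $K_h(V;0,\dots,0)>0$. The edge weights are positive by Lemma~\ref{lem:airy}. So $\Phi_\s(0)>0$.\qed

\subsection{The case $g=1$.}

By Lemma~\ref{lem:rank}, on the torus $r=2$ exactly when a black cluster fills the surface. We apply the same contour argument to $F_{\s_\bullet}$, after subtracting a constant of order $\log n$, which does not change $[t^n]F_{\s_\bullet}$. With $\gamma=2\lambda/3$ and $t_1=\frac1{24}$, we obtain
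\begin{align*}
\pi_{\s_\bullet}(\lambda)&=-\frac2{2\pi i}\int_{\mathcal H}e^\omega\log\frac{D_\lambda-\gamma}{D_\lambda^{1/2}}\,d\omega\\
&=\frac1{2\pi i}\int_{\mathcal H}e^\omega\Big(\frac1{2\omega}+\frac\gamma{2\omega D_\lambda}-\frac1{4\sqrt\omega\,(\sqrt\omega+\mu)}\Big)d\omega.
\end{align*}
The second line follows by integration by parts, using $D_\lambda^2-\gamma^2=\frac12\sqrt\omega$ and $\mu=2\gamma^2$. By duality, $\pi_{\s_\circ}(\lambda)=\pi_{\s_\bullet}(-\lambda)$.

These integrals are inverse Laplace transforms at time $1$. That of $1/(\sqrt\omega(\sqrt\omega+\mu))$ is $e^{\mu^2}\erfc(\mu)$, and that of $e^{-s\sqrt\omega}/\omega$ is $\erfc(s/2)$. Finally,
\[
\frac\gamma{D_\lambda}=\sgn(\lambda)\sqrt{\frac\mu{\mu+\sqrt\omega}}=\sgn(\lambda)\sqrt{\frac\mu\pi}\int_0^\infty e^{-s(\mu+\sqrt\omega)}\frac{ds}{\sqrt s}.
\]
Computing $1-\pi_{\s_\bullet}-\pi_{\s_\circ}$ and $\pi_{\s_\bullet}-\pi_{\s_\circ}$ gives Theorem~\ref{thm:torus}.\qed

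\subsection{The ends of the window.}

We now prove Corollary~\ref{cor:window}. We first show that $\pi_{\s_\bullet}(\lambda)\to1$ as $\lambda\to+\infty$. For $g=1$ this is clear from Theorem~\ref{thm:torus}.

Let $g\geq2$ and $\s\neq\s_\bullet$. By \eqref{eq:K}, a black vertex has a pole at $\theta=1$ of order at most $5h(v)-5+2\deg v$, and a white vertex has none. These bounds are positive, and their sum over all the vertices is $5g-5-\#\text{edges}$. Hence $\Phi_\s$ has a pole of order at most $5g-6$ at $1$.

For $\lambda>0$ and $\omega\in\mathcal H$, the point $\theta=2\lambda/(3D_\lambda)$ satisfies $|\theta|\leq1$ and $\mathrm{Re}\,\theta\geq0$. Moreover,
\[
|1-\theta|^{-1}=\frac{2|D_\lambda|^2\,|1+\theta|}{|\omega|^{1/2}}\leq4|D_\lambda|^2.
\]
The integrand in Theorem~\ref{thm:main} is thus $O(|e^\omega|\,|D_\lambda|^{-2})$, and $\pi_\s(\lambda)=O(\lambda^{-2})$. Therefore $\pi_{\s_\bullet}\to1$ at $+\infty$. By duality, $\pi_{\s_\bullet}\to0$ at $-\infty$.

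The integral representations show that $\pi_{\s_\bullet}$ is real analytic. It is nondecreasing, because the existence of a filling open cluster is an increasing event. Being non-constant, it is strictly increasing, with values in $(0,1)$. The last assertion of the corollary follows from monotonicity in $p$, by passing to subsequences.\qed

\subsection{The case $g=2$.}

We finish by evaluating \eqref{eq:Phi} in genus $2$ at $\theta=0$. The coefficients that are needed are
\[
V_1=-\tfrac7{72},\qquad V_2=-\tfrac{455}{10368},\qquad V_3=-\tfrac{95095}{2239488},
\]
together with the following edge weights:
\[
\begin{array}{c|cccc}
&e_{00}&9^2\,e_{01}&9^3\,e_{02}&9^3\,e_{11}\\[2pt]\hline
=&\frac1{72}&\frac{35}{128}&\frac{5005}{3072}&\frac{2450}{3072}\rule{0pt}{12pt}\\[4pt]
\neq&\frac1{12}&\frac{105}{32}&\frac{45045}{1536}&\frac{44730}{1536}
\end{array}
\]
We also use $\langle4\rangle_2=\frac1{1152}$, $\langle2,3\rangle_2=\frac{29}{5760}$, $\langle2,2,2\rangle_2=\frac7{240}$, $\langle1\rangle_1=\frac1{24}$ and $\langle0,0,0\rangle_0=1$, with the string and dilaton equations. Summing over all the schemes gives $\sum_\s\Phi_\s(0)=\frac7{9720}$. By \eqref{eq:zero}, this recovers $t_2=\frac7{4320\sqrt\pi}$, which is an independent check of our normalisations. Grouping the schemes according to \eqref{eq:rank}, we obtain:

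\begin{corollary}
For critical bond percolation on a uniform rooted map of genus $2$ with $n$ edges, the probabilities that the rank equals $0,1,2,3,4$ tend respectively to
\[
\frac{1237}{13824},\qquad\frac{3395}{13824},\qquad\frac{4560}{13824},\qquad\frac{3395}{13824},\qquad\frac{1237}{13824}.
\]
The probability that an open cluster fills the surface tends to $\frac{57871}{663552}$.
\end{corollary}

\end{document}
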